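# The π-defect transition in 2D arrays of coupled limit-cycle oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrays of limit-cycle oscillators can lock into patterns in which single sites oscillate in antiphase to their surroundings. In the Hopf-Kuramoto model, the boundary of this "π-defect" phase has been known only numerically. We derive it for weak reactive coupling, with proofs that are uniform in the array size and in the number and positions of well-separated defects. The boundary follows a two-thirds power law with explicit constants, and exponentially many stable patterns lie beyond it. Without reactive coupling, we find the exact threshold for arbitrary binary patterns and the onset laws for their density and entropy.

---

Synchronization in extended systems usually comes with spatial structure [1,2]. An array that is to serve as one coherent oscillator must avoid the locked patterns that compete with uniform motion. For nano- and optomechanical arrays, the phase equations contain terms of second order in the coupling [3,4], of a kind now also studied in general phase reduction [5]. Lauter, Brendel, Habraken and Marquardt simulated the resulting Hopf-Kuramoto model and charted its patterns [6]. They discovered a sharp transition to a phase with π-defects, which has no counterpart in the continuum. Schäfer and Lörch later detected this transition by machine learning [7]. To our knowledge, the only stability calculation is a numerical diagonalization for one defect at zero reactive coupling [6].

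Here we treat the transition analytically, for any number of defects and with the reactive coupling present. This coupling moves the boundary by a singular amount, which is substantial even when the coupling is weak.

We consider an $N\times N$ square lattice with periodic boundaries. With sums over the nearest neighbors $y$ of $x$, let

$$g_x=\sum_y\cos(\varphi_y-\varphi_x),\qquad h_x=\sum_y\sin(\varphi_y-\varphi_x),\qquad (L_\varphi u)_x=\sum_y\cos(\varphi_y-\varphi_x)(u_x-u_y).$$

The sum-to-product formulas turn Eq. (2) of Ref. [6] into

$$\dot\varphi=C\,g+(S_1+2S_2L_\varphi)\,h. \tag{1}$$

We take $S_1,S_2>0$ and write $c=C/S_1\ge0$ for the relative reactive coupling. A state is *locked* if all $\dot\varphi_x$ are equal. It is *stable* if its Jacobian has a simple zero eigenvalue and all other eigenvalues have negative real part. It is *unstable* if some eigenvalue has positive real part. A *binary pattern* has all phases in $\{0,\pi\}$.

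Two limits are familiar. For $S_2=0$, Eq. (1) is the Sakaguchi-Kuramoto lattice [8,9]. The even part of the coupling lets local inhomogeneities act as pacemakers [2,8,10], so a small $C$ is not a regular perturbation of a large array. For $C=0$, Eq. (1) is a gradient flow [6] and every binary pattern is an equilibrium. The linearization then involves a Laplacian with bonds of both signs, as in signed Kuramoto networks [11,12].

We begin with $C=0$. Let $L_0\ge0$ be the lattice Laplacian and $G_\mu=(L_0+\mu)^{-1}$ its Green function on $\mathbb Z^2$. Define $\mu_*$ by

$$\mu_*[1-\mu_*G_{\mu_*}(0)]=2,\qquad G_\mu(0)=\sum_{j\ge0}\binom{2j}{j}^2(4+\mu)^{-2j-1}. \tag{2}$$

This gives $\mu_*\approx4.6611$. We set

$$r_*=\frac1{2\mu_*}\approx0.10727,\qquad \frac{S_2}{S_1}=r_*(1+\varepsilon).$$

The number $r_*$ is the exact form of the value $0.107$ found in Ref. [6]. Interacting defects or antiphase domains might conceivably become stable before a single defect does. Our first theorem excludes this. All proofs are in the Supplemental Material (SM).

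**Theorem 1.** *Let $C=0$ and $N\ge7$.*

*(i) A single π-defect is stable exactly when $S_2/S_1>r_N$, where $r_N<r_*$ tends to $r_*$ exponentially in $N$. For $S_2/S_1\le r_N$, none of the $2^{N^2}-2$ nonuniform binary patterns is stable.*

*(ii) For small $\varepsilon>0$, every stable binary pattern consists of isolated π-defects on a uniform background. Let $\rho$ be the largest defect density among these patterns, and let $e^{\Sigma N^2}$ be their number. Taking first $N\to\infty$ (upper or lower limit) and then $\varepsilon\to0^+$,*

$$\rho\sim\frac{\rho_0}{\ln^2(1/\varepsilon)},\qquad \Sigma\sim\frac{2\rho_0\ln\ln(1/\varepsilon)}{\ln^2(1/\varepsilon)}. \tag{3}$$

*Here $\rho_0$ is the largest density of a planar point set whose mutual distances are at least one in the norm*

$$\|x\|_*=\max\{p\cdot x:\ \cosh p_1+\cosh p_2\le2+\mu_*/2\}.$$

This norm lies between $1.872|x|$ and $1.991|x|$, so comparison with the hexagonal packing gives $4.0<\rho_0<4.6$. Both quantities in Eq. (3) rise more steeply than any power of $\varepsilon$.

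We now switch on the reactive coupling. A defect at the origin has one soft mode,

$$\psi=(G_{\mu_*}-\delta_0/\mu_*)/\mathcal N,$$

where $\mathcal N\approx0.09733$ normalizes it in $\ell^2$. Let $\sigma_e=-1$ on the four bonds at the origin and $\sigma_e=1$ on all others. Define

$$\gamma=\frac{4(8-\mu_*)}{\mu_*^2\,\mathcal N}\approx6.32,\qquad q=-\sum_e\sigma_e(\nabla_e\psi)^4\approx5.90,\qquad \kappa=\frac{3(q\gamma^2)^{1/3}}{2\mu_*}\approx1.99. \tag{4}$$

A *defect state* on a set of sites $D$ is a locked state $\varphi=\pi1_D+\theta$, where $\theta$ is real and periodic and changes by at most $1/|\ln c|$ across each bond. Our main result is the following.

**Theorem 2.** *Fix $\eta\in(0,1)$ and $r_{\max}>r_*$. There is $c_0>0$ such that the following holds for all $0<c\le c_0$, all $S_2/S_1\le r_{\max}$, all $N\ge c^{-1/2}$, and every nonempty $D$ with mutual distances at least $c^{-1/2}$.*

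*(i) If $\varepsilon\ge(1+\eta)\kappa c^{2/3}$, there is a stable defect state on $D$, with $\|\nabla\theta\|_\infty=O(c^{1/3})$.*

*(ii) If $\varepsilon\le(1-\eta)\kappa c^{2/3}$, every defect state on $D$ is unstable.*

In the coordinates of the phase diagram of Ref. [6], the boundary at large $S_1/C$ is therefore

$$\frac{S_2}{C}=r_*\frac{S_1}{C}+\big(r_*\kappa+o(1)\big)\Big(\frac{S_1}{C}\Big)^{1/3},\qquad r_*\kappa\approx0.213. \tag{5}$$

The straight line proposed there as the asymptote has the correct slope, but its distance from this boundary grows without bound.

Theorem 2 also establishes extensive multistability away from the gradient limit. Divide a large array into cells of side about $2c^{-1/2}$ and put one defect anywhere in the central quarter of each cell. Every choice gives a different stable state, so the entropy per site is at least $(\tfrac14-o(1))\,c\ln(1/c)$.

The exponent $2/3$ comes from the amplitude $\xi$ of the soft mode, which to leading order satisfies

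$$c\gamma-\mu_*\varepsilon\,\xi+\tfrac12q\,\xi^3=0. \tag{6}$$

This is a subcritical pitchfork bifurcation, made imperfect by the frequency deficit of the defect. The same mechanism gives Koiter's two-thirds law for buckling [13]. The difficulty lies in the rest of the array, which has no spectral gap as $N\to\infty$ and obeys no maximum principle. In the SM we restore a maximum principle by screening the negative bonds and averaging with a positive kernel.

Equation (5) can be compared with published simulations. At $S_1/C=5$, the onset is reported near $S_2/C\approx1$ [6,7]. The straight line gives $0.54$, while Eq. (5) gives $0.90$. This comparison is only indicative, since we have not estimated $c_0$ and the simulated patterns also contain spirals.

Our results concern the phase model (1) and defects on a background without vortices or winding. The spiral transitions and the "complex" patterns of Ref. [6] are not covered. Moreover, amplitude fluctuations of the underlying oscillators grow with $S_2/C$, so applying Eq. (5) to a device requires a check of the phase reduction. A natural next step is to determine how the waves emitted by a spiral shift the threshold of a nearby defect.

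---

# Supplemental Material

Time is measured in units of $1/S_1$, and $\nu=2S_2/S_1$. The letters $K$ and $\beta$ denote large and small positive constants that may change from line to line. They do not depend on $N$, $D$ or $c$, and $f\lesssim g$ means $f\le Kg$. The four neighbors of a site $a$ form the set $\partial a$.

## Stability analysis of binary patterns

In this section $C=0$ and $\mu=1/\nu$. For a binary pattern, write $L=L_\varphi$, and let $n_x$ count the antiphase neighbors of $x$. Since $h=0$, the Jacobian is $-A$, where

$$A=L+\nu L^2.$$

The pattern is thus stable exactly when $L$ has no eigenvalue in $[-\mu,0]$ on the orthogonal complement of the constants. Conjugation by the signs $e^{i\varphi_x}$ turns $L$ into $H=L_0-2n$.

**Separated defects.** Suppose the pattern has $M$ defects whose surrounding $5\times5$ blocks are disjoint. Then

$$\beta\|\nabla u\|_2^2\le\langle u,Lu\rangle+\tfrac12\sum_{a\in D}(Lu)_a^2. \tag{S.1}$$

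To prove this, let $\bar u$ be the mean of $u$ on $\partial a$. The four negative bonds at $a$ contribute $-\frac14(Lu)_a^2-\sum_{\partial a}(u-\bar u)^2$. The eight bonds of the ring around $a$ contribute at least half the Dirichlet form of the four-cycle on $\partial a$. That cycle has spectral gap $2$, so the ring compensates the term $-\sum_{\partial a}(u-\bar u)^2$.

The block's share of the right side of (S.1) is therefore at least $\frac14(Lu)_a^2$ plus the energy of its remaining bonds. These bonds connect all 24 noncentral sites. This fixed quadratic form vanishes only on constants, so it dominates a multiple of the block's Dirichlet form. Summation proves (S.1).

By (S.1), $L$ has at most $M$ negative eigenvalues, and its kernel consists of the constants.

**One defect.** We use the impurity Green-function method [14]. Let $G$ be the torus Green function $G^N_\mu$, with value $G_0$ at the origin and $G_1$ at its neighbors. Then $4(G_0-G_1)=1-\mu G_0$.

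The function $G-2(G_0-G_1)\delta_0$ satisfies $(L+\mu)u=0$ away from the origin. At the origin the equation becomes $2\mu(G_0-G_1)=1$, or

$$\mu[1-\mu G^N_\mu(0)]=2. \tag{S.2}$$

The left side is the average of $\mu\lambda/(\mu+\lambda)$ over the eigenvalues $\lambda$ of $L_0$. It increases from $0$ to $4$, so there is one root $\mu_N$. Since $G_\mu^N$ is the periodization of the positive, exponentially decaying $G_\mu$, the difference $\mu_N-\mu_*$ is positive and exponentially small.

Hence one defect is stable exactly when $\mu<\mu_N$, and $r_N=1/(2\mu_N)$. The first four terms of the series (2) show that $\mu_*>4.65$.

**Exclusion of other patterns.** Consider a stable nonuniform pattern with $\mu\ge4.65$. The form $\mathcal Q(u)=\|Hu\|_2^2+\mu\langle u,Hu\rangle$ must be nonnegative.

A site with $n_x=3$ would give $\mathcal Q(\delta_x)=8-2\mu<0$. Adjacent sites with $n=4$ would give $\mathcal Q(\delta_x-\delta_y)=24-6\mu<0$. So the set $D=\{n=4\}$ contains no adjacent sites, and $n\le2$ elsewhere. Let $M=|D|$.

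We count negative eigenvalues as in Ref. [11]. Suppose the pattern has $d$ connected in-phase domains. The form $\langle u,Lu\rangle$ is negative on nonconstant functions that are constant on each domain. Thus $L$ has at least $d-1$ negative eigenvalues, and by stability they all lie below $-\mu$. But $H\ge-4$ on functions vanishing on $D$, so at most $M$ eigenvalues lie below $-\mu$. Therefore $d\le M+1$.

The sites of $D$ already form $M$ domains. The pattern thus consists of $M\ge1$ defects in a single background domain, and exactly $M$ eigenvalues lie below $-\mu$.

Let $\mathcal K$ be the restriction of $H+\mu$ to the background. It is positive definite, and its inverse is a sum over walks with weight $(4+\mu-2n_x)^{-1}$ for each visited site. Put

$$f_a=\mathcal K^{-1}1_{\partial a}\ge0,\qquad T_{ab}=\sum_{x\in\partial b}f_a(x).$$

The Schur complement of $H+\mu$ on $D$ is $\mu-4-T$, and it has $M$ negative eigenvalues. Hence, as matrices,

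$$T>\mu-4. \tag{S.3}$$

Next we show that no two defects share a neighbor. A diagonal pair gives $\mathcal Q(\delta_a-\delta_b)=36-8\mu<0$. Call two defects linked if they are two steps apart along an axis. If $a$ is linked to both $b$ and $b'$, then

$$\mathcal Q(\sqrt2\,\delta_a-\delta_b-\delta_{b'})=80-4\sqrt2-16\mu<0.$$

This leaves an isolated linked pair $a,b$. Let $I=\partial a\setminus\partial b$ and $f=\mathcal K^{-1}1_I$. Outside $I$ we have $f\le\frac12\max f$, because $(4-n)/(4+\mu-2n)\le\frac12$. The three sites of $I$ are nonadjacent and have $n=1$, so $(2+\mu)\max f\le1+\frac32\max f$. The same holds with $a$ and $b$ exchanged. Dropping the nonpositive cross terms gives

$$T_{aa}+T_{bb}-2T_{ab}\le\frac{6}{\mu+1/2}<2(\mu-4),$$

which contradicts (S.3). The sets $\partial a$ are therefore disjoint.

Let $f_a^0$ and $t_0(\mu)$ denote $f_a$ and $T_{aa}$ when $a$ is the only defect. The function $t_0$ decreases with bounded slope, and $t_0(\mu_N)=\mu_N-4$. Summing the equation for $f_a^0$ gives $\mu\sum f_a^0=4+t_0$. Since $t_0\ge4/(2+\mu)$,

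$$\sum_{x\notin\partial a}f_a^0(x)\le\frac{12}{\mu(\mu+2)}<\frac25.$$

Suppose $M\ge2$, and let $T_{\max}=\max_{a\ne b}T_{ab}$. Extend $f_a$ by zero to the other defects, apply the one-defect operator, and pair the result with $f_a^0$. This yields

$$T_{aa}-t_0=\sum_{b\ne a}\Big[2\sum_{x\in\partial b}f_a(x)f_a^0(x)-f_a^0(b)T_{ab}\Big]\le\tfrac45T_{\max}.$$

Testing (S.3) on $\delta_a-\delta_b$ for a pair attaining $T_{\max}$, we obtain

$$0\le T_{\max}<5\,[t_0(\mu)-\mu+4]. \tag{S.4}$$

This forces $\mu<\mu_N$. Theorem 1(i) and the first statement of (ii) follow.

## Density and entropy near threshold

We use the decay law $-\ln G_{\mu_*}(x)=(1+o(1))\|x\|_*$ for $|x|\to\infty$, which follows from Theorem 1.3(i) of Ref. [15].

Fix a small $\varepsilon>0$ and let $N$ be large. Split a walk from defect $a$ to defect $b$ at its first visit to $D\setminus\{a\}$ and at its last earlier visit to $a$. For a stable pattern, (S.4) then gives

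$$G^N_\mu(a-b)\le G^N_\mu(0)\sum_{b'\ne a}T_{ab'}G^N_\mu(b'-b)\le T_{\max}/\mu^2\lesssim\varepsilon.$$

Since $G^N_\mu\ge G_{\mu_*}$, all distances satisfy $\|a-b\|_*\ge(1-o(1))\ln(1/\varepsilon)$.

Conversely, suppose all these distances exceed $(1+\eta)\ln(1/\varepsilon)$. Then $\max_a\sum_{b\ne a}G^N_{\mu_N}(a-b)=o(\varepsilon)$. Let $\Psi^0$ have the normalized one-defect eigenfunctions as its columns. Its Gram matrix is $1+o(1)$. The absolute row and column sums of $(L+\mu_N)\Psi^0$ are $o(\varepsilon)$, and hence so is its norm. Therefore $L$ has $M$ eigenvalues within $o(\varepsilon)$ of $-\mu_N$, and these lie below $-\mu$. By (S.1), the pattern is stable.

The two spacing conditions give the law for $\rho$. Counting all subsets of density at most $\rho$ gives $\Sigma\le\rho\ln(e/\rho)$ as $N\to\infty$. For the lower bound, dilate a nearly optimal packing to spacing $(1+3\eta)\ln(1/\varepsilon)$. Move each point independently to any site within distance $\eta\ln(1/\varepsilon)$. All resulting patterns are stable, and each defect has at least $\beta\eta^2\ln^2(1/\varepsilon)$ positions. Letting $\varepsilon\to0$ and then $\eta\to0$ proves Eq. (3).

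## Derivation of the amplitude equation

From now on we work in the setting of Theorem 2, with

$$R=c^{-1/2},\qquad \alpha=\mu_*\varepsilon.$$

Constants may depend on $\eta$ and $r_{\max}$. The notation $o(\cdot)$ refers to $c\to0$, uniformly in the other data.

**Green functions.** We need some standard random-walk facts; see Ref. [16] for background. The kernel $p_t$ of $e^{-tL_0}$ satisfies $p_t(x)\gtrsim t^{-1}e^{-K|x|^2/t}$ for $t\ge\max(1,|x|)$. For $0<\lambda\le1$ and $j=1,2$,

$$e^{-K\sqrt\lambda|x|}\lesssim G_\lambda(x)\lesssim\ln(2/\lambda)\,e^{-\beta\sqrt\lambda|x|},\qquad |\nabla^jG_\lambda(x)|\lesssim\frac{e^{-\beta\sqrt\lambda|x|}}{(1+|x|)^j}. \tag{S.5}$$

Let $B_a$ have the four columns $\delta_a-\delta_y$, $y\in\partial a$. For the pattern $\pi1_D$,

$$L=L_0-2\sum_{a\in D}B_aB_a^T.$$

On $\mathbb Z^2$, put $\Phi_a=\lim_{\lambda\to0}G_\lambda B_a$ and $\Xi=B_a^T\Phi_a$. The potential kernel takes the values $\frac14$, $\frac1\pi$ and $1-\frac2\pi$ at $(1,0)$, $(1,1)$ and $(2,0)$. So $\Xi$ has eigenvalues $1$, $1-\frac2\pi$ (twice) and $\frac4\pi-1$. In particular, $1-2\Xi$ is invertible.

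**Soft modes.** Call a matrix *local of size $p$* if its entries are bounded by $Kp\,e^{-\beta|x-y|}$. We omit the size when $p=1$.

The trial functions $\Psi^0$ and (S.1) show that $L$ has $M$ eigenvalues within $O(e^{-\beta R})$ of $-\mu_*$, with all others in $[0,8]$. Let $\Pi$ project onto the negative ones. The Combes-Thomas estimate [17] states that $(L-z)^{-1}$ is local when $z$ keeps a fixed distance from the spectrum. By contour integration, $\Pi$ is local, and so are

$$Y_z=(1-\nu z+\nu L)^{-1}(1-\Pi)$$

and $\partial_zY_z$ for small $|z|$.

The matrix $(1-\Pi)(L+\mu_N)^{-1}$ is local too. Applying it to $(L+\mu_N)\Psi^0$ shows that $(1-\Pi)\Psi^0$ is local of size $e^{-\beta R}$. Symmetric orthonormalization of $\Pi\Psi^0$ therefore gives an orthonormal basis $\Psi=(\Psi_a)$ of the range of $\Pi$, with

$$|\Psi_a(x)-\psi(x-a)|\lesssim e^{-\beta R-\beta|x-a|},\qquad \Psi^T1=0.$$

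Moreover, $\Psi^TA\Psi-\alpha$ is local of size $e^{-\beta R}$.

**The locked equation.** A state $\pi1_D+\theta$ with frequency $c(4-\omega)$ solves

$$A\theta=c\omega-2\tau c\,n+c\,w(\theta)+\nabla^Tj(\theta) \tag{S.6}$$

with $\tau=1$. We allow $\tau\in[0,1]$ for later continuation. Here

$$w_x=\sum_y\sigma_{xy}[\cos(\theta_y-\theta_x)-1],$$

with $\sigma=-1$ on the bonds at defects and $\sigma=1$ elsewhere. The current $j$ collects the nonlinear part of $(1+\nu L_\varphi)h$, where $h=-\nabla^T\sigma\sin\nabla\theta$ and $L_\varphi=\nabla^T\sigma\cos(\nabla\theta)\nabla$. It is an odd, finite-range function of $\nabla\theta$ that starts at third order.

Write

$$\theta=\Psi\xi+v,\qquad \Pi v=0,\qquad k=\|\nabla v\|_\infty,\qquad \delta=c^{1/3}+\|\xi\|_\infty.$$

Each $\Psi_a$ is localized and has zero sum, so $\|\xi\|_\infty+k\lesssim\|\nabla\theta\|_\infty$.

**Lemma 1.** *For small $c$, every solution of (S.6) with $\|\nabla\theta\|_\infty\le1/|\ln c|$ satisfies $k\lesssim c^{1/2}+\delta^3|\ln c|$. In particular, $k=o(\delta)$.*

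*Proof.* Averaging (S.6) over the torus gives $-Kc\le\omega\le K(c+k^2)$.

Apply $Y_0$ to (S.6), using $Y_0A\theta=Lv$ and $Y_01=1$. The local matrix $Y_0-1$ has zero column sums, so it maps bounded functions to divergences of bounded currents.

Set $W_x=\frac12\sum_y(v_y-v_x)^2$. Then $w=-W+O(k^4)$, up to bounded terms that decay exponentially away from $D$. Each defect thus carries a localized source of size $O(c)$. A current of size $O(c)$ spreads this source uniformly over a square of side about $R/2$. We arrive at

$$L_0v=c\omega-cW+f+\nabla^TJ+2\sum_aB_aB_a^Tv,\qquad |f|\lesssim c(c+k^4),\quad |J|\lesssim\delta^3+k^3. \tag{S.7}$$

If the lemma fails, there is a sequence with $c\to0$ and $k\gg c^{1/2}+\delta^3|\ln c|$. Put $\ell=1/(ck)$, so that $c^{-1}\le\ell\le c^{-3/2}$. Then $f=o(ck^2)$ and $\|J\|_\infty\ln\ell=o(k)$. Along a subsequence, $\omega/k^2\to\hat\omega\ge0$.

Extend all fields periodically to $\mathbb Z^2$. With $\Gamma=G_{\ell^{-2}}$, we have $v=v_1+v_2$, where

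$$v_1=\Gamma[\ell^{-2}v+c\omega-cW+f],\qquad v_2=\Gamma\Big[\nabla^TJ+2\sum_aB_aB_a^Tv\Big].$$

By (S.5), $|v_2|\lesssim\ell\|J\|_\infty+k(1+\ell/R^2)=o(1/c)$. If $a$ is the nearest defect, then

$$\nabla v_2=2\nabla\Gamma B_aB_a^Tv+O\big((\|J\|_\infty+kR^{-2})\ln\ell\big). \tag{S.8}$$

The first term is $O(k/(1+|x-a|)^2)$, and the remainder is $o(k)$. On the four bonds at $a$, Eq. (S.8) gives $(1-2\Xi)B_a^Tv=B_a^Tv_1+o(k)$. Inverting $1-2\Xi$ and inserting the result into (S.8) shows that

$$\|\nabla v_1\|_\infty\gtrsim k. \tag{S.9}$$

The field $\nabla v_1/k$ is a sum of bounded functions convolved with $\ell^{-2}\Gamma$ and $\ell^{-1}\nabla\Gamma$. By (S.5), these kernels are bounded in $\ell^1$. A translation by $t\ell$, with $t\le1$, changes them by $O(t\ln(2/t))$ in that norm.

For any centers $x_0$, the functions $c[v_1(x_0+\ell X)-v_1(x_0)]$ therefore converge along a subsequence, locally uniformly together with their difference quotients, to a $C^1$ function $U(X)$. By (S.8), $\nabla v_2=o(k)$ outside a set of vanishing density. Dividing the equation $L_0v_1=\ell^{-2}v_2+c\omega-cW+f$ by $ck^2$, we find in the weak sense

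$$\Delta U=|\nabla U|^2-\hat\omega\quad\text{on }\mathbb R^2.$$

The Cole-Hopf substitution [2] $Z=e^{-U}$ gives $\Delta Z=\hat\omega Z$, so $Z$ is smooth.

First choose $x_0$ at a minimum of $v_1$. Then $Z$ has a maximum, which forces $\hat\omega=0$. Next choose $x_0$ where $|\nabla v_1|$ is largest. The new $Z$ is positive and harmonic, hence constant. This contradicts (S.9). ∎

We now project (S.6) onto $\Psi_a$. Equation (2) gives $\langle\psi,-2n\rangle=\gamma$ for one defect. At $\theta=\xi\psi$, the cubic part of $h$ contributes $(\nu\mu_*-1)q\xi^3/6$. The quadratic part of $L_\varphi$, acting on $h\simeq\mu_*\xi\psi$, contributes $\nu\mu_*q\xi^3/2$. With $q_\varepsilon=q(1+4\varepsilon/3)$, Lemma 1 yields

$$\tau c\gamma-\alpha\xi_a+\tfrac12q_\varepsilon\xi_a^3=o(\delta^3)\qquad\text{for all }a\in D. \tag{S.10}$$

The sign of $q$ can be checked without evaluating it. On the negative bonds, $\mathcal N|\nabla\psi|=1/(2\mu_*)$. On all others, $\mathcal N|\nabla\psi|\le G_{\mu_*}(1,0)=1/(2\mu_*)-2/\mu_*^2$. Since $-\sum\sigma(\nabla\psi)^2=\mu_*$, it follows that $q\ge\mu_*/(2\mu_*\mathcal N)^2>0$.

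The Jacobian at such a solution is $-(A+V)$, where $V=V_{\rm sym}-cw'$ and $V_{\rm sym}=-\nabla^Tj'$. The matrix $V_{\rm sym}$ is symmetric, because the flow at $C=0$ is a gradient flow. The matrix $V$ has finite range and size $\delta^2$, and it annihilates constants. Its part $cw'$ has size $c\delta$. The same expansion as above gives

$$\Lambda:=\Psi^T(A+V)\Psi=\operatorname{diag}\big(\alpha-\tfrac32q_\varepsilon\xi_a^2\big)+\text{a local matrix of size }o(\delta^2). \tag{S.11}$$

The fold of Eq. (6) lies at

$$\xi_*=(c\gamma/q)^{1/3},\qquad \alpha_*=\tfrac32q\xi_*^2=\mu_*\kappa c^{2/3}.$$

## Existence and stability above the transition line

**Lemma 2.** *Let $\alpha\ge(1+\eta)\alpha_*$ and let $c$ be small. At every solution covered by Lemma 1 with $\|\xi\|_\infty\le\xi_*$, the Jacobian is stable.*

*Proof.* Consider

$$(s+A+V)u=\lambda1,\qquad \operatorname{Re}s\ge0,$$

where $\lambda=0$ unless $s=0$. We must show that $u=0$ if $s\ne0$, and that $\lambda=0$ and $u$ is constant if $s=0$. Since $A\ge0$, we may assume $|s|\le\|V\|\lesssim\delta^2$.

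We will fix a small number $m$ and then take $c$ small enough that $\delta^2\le m^3$ and $R\gg1/m$. The constants below do not depend on $m$.

*Step 1: eliminating the soft modes.* The diagonal entries in (S.11) are at least $\alpha-\alpha_*-O(\alpha\xi_*^2)\gtrsim\delta^2$. By a Neumann series, $(s+\Lambda)^{-1}$ is local of size $\delta^{-2}$. With $u_\perp=(1-\Pi)u$,

$$\Psi^Tu=-(s+\Lambda)^{-1}\Psi^TVu_\perp. \tag{S.12}$$

Hence $Vu=V(s)u_\perp$, where $V(s)=V-V\Psi(s+\Lambda)^{-1}\Psi^TV$. This matrix is local of size $\delta^2$ and annihilates constants. The difference $V(s)-V(0)$ is local of size $|s|$, and its column $y$ carries an additional factor $e^{-\beta d_y}$, where $d_y=\operatorname{dist}(y,D)$.

Let $z$ be the small root of $z-\nu z^2=s$. Then $\operatorname{Re}z\ge-\nu|z|^2$ and $s+A=(1-\nu z+\nu L)(L+z)$. Applying $Y_z$ gives

$$[L+z+Y_zV(s)]u_\perp=\lambda1. \tag{S.13}$$

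*Step 2: screening the negative bonds.* Let $\chi_a$ be a smooth cutoff on the scale $1/m$, equal to one for $|x-a|\le1/(2m)$ and zero for $|x-a|\ge1/m$. Put $X_a=\chi_a(\Phi_a-\bar\Phi_a)$, where $\bar\Phi_a=O(m)$ is the $\chi_a$-weighted mean of $\Phi_a$. By (S.5),

$$X_a^T1=0,\qquad X_a^TB_a=\Xi,\qquad L_0X_a-B_a=O(m^3).$$

Define $P=1+2\sum_aB_a(1-2\Xi)^{-1}X_a^T$. Then $P1=1$, and direct multiplication gives

$$PL=L_0+2\sum_aB_a(1-2\Xi)^{-1}(L_0X_a-B_a)^T.$$

Multiplying (S.13) by $P$, we obtain $(L_0+z+E+E')u_\perp=\lambda1$, with

$$E=PL-L_0+PY_0V(0),\qquad E'=z(P-1)+P[Y_zV(s)-Y_0V(0)].$$

Both matrices annihilate constants, and $E$ is real. Introduce the weighted column sums $[E]_y=\sum_x|E_{xy}|e^{Km|x-y|}$. Since $|X_a(y)|\lesssim(1+|y-a|)^{-1}$, we have $[P]_y\lesssim1$ and

$$[E]_y\lesssim m^3,\qquad [E']_y\lesssim|z|\Big(\frac1{1+d_y}+m\Big). \tag{S.14}$$

*Step 3: a positive kernel.* Splitting walks at a first visit gives $G_\lambda(x)G_\lambda(y)\le G_\lambda(0)G_\lambda(x+y)$ for every $\lambda>0$. For $m^2/2\le p\le m^2$, Eq. (S.5) then implies

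$$G_p(x+y)\lesssim|\ln m|\,e^{Km|y|}\,G_p(x). \tag{S.15}$$

This inequality survives periodization and convolution with positive kernels. In the rest of the proof, Green functions are those of the torus. Our equation becomes

$$u_\perp=Qu_\perp+\lambda/m^2,\qquad Q=G_{m^2+z}(m^2-E-E').$$

Write $G=G_{m^2}$. By (S.14) and (S.15), the matrix $Q_0=G(m^2-E)$ has entries

$$(Q_0)_{xy}=m^2G(x-y)\,[1+O(m|\ln m|)]>0,$$

and its rows sum to one.

For $s=0$ we have $Q=Q_0$ and may take $u$ real. Evaluating at a maximum and a minimum of $u_\perp$ gives $\lambda=0$. Positivity then forces $u_\perp$ to be constant, and (S.12) gives $\Pi u=0$.

*Step 4: nonzero $s$.* Put $\zeta=z/m^2$, which is $o(1)$ at fixed $m$. The rows of $Q$ sum to $1/(1+\zeta)$. For complex $b$ and $p>0$, one has $|b|\le\operatorname{Re}b+|b-p|^2/(2p)$. Hence

$$\sum_y|Q_{xy}|\le\operatorname{Re}\frac1{1+\zeta}+\frac12\sum_y\frac{|Q-Q_0|_{xy}^2}{(Q_0)_{xy}}. \tag{S.16}$$

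Let $\tilde G=G_{m^2-|z|}$ and $F=\tilde G*\tilde G=\int_0^\infty te^{-(m^2-|z|)t}p_t\,dt$. Pointwise, $|G_{m^2+z}|\le\tilde G$ and $|G_{m^2+z}-G|\le|z|F$. Using (S.14) and (S.15),

$$|Q-Q_0|_{xy}\le|z|m^2F(x-y)[1+O(m|\ln m|)]+K|\ln m|\,\tilde G(x-y)[E']_y. \tag{S.17}$$

We estimate both terms in the weighted square norm that appears in (S.16).

For the first term, give the pair $(t,y)$ the probability density $e^{-t}p_{t/m^2}(y)$, and put $\mathcal X=te^{|\zeta|t}$. Then

$$m^6\sum_y\frac{F(y)^2}{G(y)}=\mathbb E\big[\mathbb E(\mathcal X|y)^2\big]=\frac2{(1-2|\zeta|)^3}-\mathbb E\operatorname{Var}(\mathcal X|y).$$

On the region $1\le t\le2$, $|y|\le1/m$, the density is at least $\beta m^2$. The mean conditional variance is thus bounded below independently of $m$. For small $\zeta$, the displayed expression is at most $2-4\beta_0$, with an absolute constant $\beta_0>0$.

For the second term, the Cauchy-Schwarz inequality gives $\tilde G^2/G\le G_{m^2-2|z|}$ pointwise. The sum of $(1+d_y)^{-2}$ over any square of side $1/m$ is $O(|\ln m|)$. By (S.5) and (S.14), the squared norm of this term is $O(|\zeta|^2m^2|\ln m|^4)$.

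For small $m$, the last term of (S.16) is therefore at most $(1-\beta_0)|\zeta|^2$. Since $\operatorname{Re}\zeta\ge-\nu m^2|\zeta|^2$,

$$\sum_y|Q_{xy}|\le1-\frac{(1-\nu m^2)|\zeta|^2}{|1+\zeta|^2}+(1-\beta_0)|\zeta|^2<1,$$

provided $\nu m^2<\beta_0/2$ and $c$ is small. Hence $u_\perp=0$, and (S.12) gives $u=0$. ∎

We can now prove Theorem 2(i) by continuation in $\tau$. Fix $N$ and $D$. Consider the solutions of (S.6) with mean zero in the compact region

$$\|\nabla\theta\|_\infty\le1/|\ln c|,\qquad \|\xi\|_\infty\le\xi_*.$$

No solution lies on the boundary of this region. Lemma 1 gives $\|\nabla\theta\|_\infty=O(c^{1/3})$, so the first inequality is strict. If $|\xi_a|=\xi_*$ for some $a$, then (S.10) and $c\gamma=\frac23\alpha_*\xi_*$ give

$$[\alpha-\alpha_*-O(\alpha\xi_*^2)]\,\xi_*\le o(c).$$

This is impossible, because the left side is at least $\beta c$.

At $\tau=0$ there is the solution $\theta=0$, $\omega=0$. By Lemma 2, the derivative of (S.6) with respect to the mean-zero $\theta$ and $\omega$ is invertible at every solution in the region. The implicit function theorem and compactness continue this solution to $\tau=1$, where Lemma 2 shows that it is stable.

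## Instability below the transition line

Suppose Theorem 2(ii) fails. Then there is a sequence of defect states that are not unstable, with $c\to0$ and $\alpha\le(1-\eta)\alpha_*$. Put

$$\mathcal E=\delta^2+|\alpha|,\qquad \lambda_a=(\alpha-\tfrac32q_\varepsilon\xi_a^2)/\mathcal E.$$

We claim that, along a subsequence, all $\lambda_a$ lie within $o(1)$ of a fixed finite set and $\min_a\lambda_a$ has a negative limit.

If $|\alpha|/\delta^2\to\infty$, then $\alpha<0$ and all $\lambda_a\to-1$. Otherwise we may assume $\alpha/\delta^2\to\hat\alpha$ and $c/\delta^3\to\hat c$, and then $q_\varepsilon\to q$. By (S.10), each $\xi_a/\delta$ is within $o(1)$ of a root of

$$\hat c\gamma-\hat\alpha x+\tfrac12qx^3=0.$$

This gives the finite set. A defect of largest amplitude yields a root with $|x|=1-\hat c^{1/3}$. If $\hat\alpha\ge\frac32qx^2$ held at this root, then

$$\hat c\gamma=\hat\alpha x-\tfrac12qx^3\le q\Big(\frac{2\hat\alpha}{3q}\Big)^{3/2}\le(1-\eta)^{3/2}\,\hat c\gamma.$$

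This would force $\hat c=0$, then $\hat\alpha\le0$, and finally $x=0$, contradicting $|x|=1$. The claim follows.

It remains to pass from these numbers to the full Jacobian. Write $u=\Psi\xi'+u_\perp$. Since $0\le L\le8$ on the range of $1-\Pi$, Eq. (S.1) gives $\|\nabla u_\perp\|_2^2\lesssim\langle u_\perp,Au_\perp\rangle$. Also $|\langle u,V_{\rm sym}u'\rangle|\lesssim\delta^2\|\nabla u\|_2\|\nabla u'\|_2$. Therefore

$$\langle u,(A+V_{\rm sym})u\rangle\ge\big\langle\xi',[\Psi^T(A+V_{\rm sym})\Psi-K\delta^4]\xi'\big\rangle+\tfrac12\langle u_\perp,Au_\perp\rangle.$$

Restricting to $u_\perp=0$ gives the matching upper bounds on eigenvalues. By the min-max principle and (S.11), the negative eigenvalues of $(A+V_{\rm sym})/\mathcal E$ lie within $o(1)$ of the same finite set, and the lowest has a negative limit.

Enclose the lowest cluster by a small fixed circle in the left half-plane. The matrix is symmetric, so its resolvent is uniformly bounded on this circle. The remaining term $cw'/\mathcal E$ has norm $O(c/\delta)=o(1)$ and cannot change the number of enclosed eigenvalues. Thus $A+V$ has an eigenvalue with negative real part, and the state is unstable. This contradiction completes the proof of Theorem 2.
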